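\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[subsection]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mop}{\mathrm{mop}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
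\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Mor}{\mathrm{Mor}_2^{\mathrm{pre}}}
\newcommand{\PR}{\mathbf{Pr}}

\title{A Direct Proof of Relative Invertibility for Finite Braided Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\A$ be a finite braided tensor category enriched over a finite symmetric tensor category $\E$. D\'ecoppet proved that, for a faithful enrichment, the relative notions of non-degeneracy, factorizability and cofactorizability agree, and are detected by a canonical pairing. We give a short proof of this theorem. Factorizability follows from one computation of morphisms and the fact that an object has the same length as its dual. Cofactorizability follows because the two functors in question are transposes of each other.

The argument uses neither Hopf algebra structures nor Frobenius-Perron dimensions, and it does not assume the case $\E=\mathrm{Vec}$. It applies over every perfect field. We then recover the relative invertibility criterion, and the full dualizability of finite braided tensor categories with separable symmetric center.
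\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

There are several ways to say that the braiding of a finite braided tensor category $\A$ is non-degenerate. One may ask that the symmetric center $\Z_{(2)}(\A)$ be trivial, that the functor $\A\boxtimes\A^{\rev}\to\Z(\A)$ be an equivalence, or that Lyubashenko's pairing $\omega_{\A}$ on the coend $\FF_{\A}$ be non-degenerate \cite{Lyu}. Shimizu showed that these conditions agree \cite{Shi19}. Brochier, Jordan, Safronov and Snyder added a fourth, cofactorizability, and deduced that such categories are invertible in the Morita 4-category of \cite{BJS}; see \cite{BJSS}.

D\'ecoppet extended these results to categories enriched over a finite symmetric tensor category $\E$ \cite{Dec}. Kinnear had earlier obtained relative results for quantum groups at roots of unity \cite{Kin}. The proof in \cite{Dec} develops a relative version of the Hopf algebra $\FF_{\A}$, and combines it with the main technical results of \cite{Shi19} and \cite{BJSS}. The purpose of this note is to give a direct proof.

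\subsection*{Results}
\addcontentsline{toc}{subsection}{Results}

The base field $\Bbbk$ is perfect. As in \cite{Dec}, the unit of a tensor category need not be simple.

\subsubsection*{Relative Non-Degeneracy}

An $\E$-enrichment of $\A$ is a symmetric tensor functor $F:\E\to\Z_{(2)}(\A)$. The other terms in the following statement are defined in Sections \ref{sec:prelim} and \ref{sec:pairing}.

\begin{maintheorem}\label{thm:main}
Let $\A$ be an $\E$-enriched finite braided tensor category with $F$ faithful. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The functor $F:\E\to\Z_{(2)}(\A)$ is an equivalence.
\item The canonical functor $\A\boxtimes_{\E}\A^{\rev}\to\Z(\A,\E)$ is an equivalence.
\item The canonical functor $\HC_{\E}(\A)\to\End_{\E}(\A)$ is an equivalence.
\item The functor $F$ is fully faithful, and the pairing $\omega_{\E/\A}$ on $\FF_{\E/\A}$ is non-degenerate.
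\end{enumerate}
\end{maintheorem}

\noindent Conditions (1), (2) and (3) are called $\E$-non-degeneracy, $\E$-factorizability and $\E$-cofactorizability. For algebraically closed $\Bbbk$ this is the main theorem of \cite{Dec}. The case of a perfect field is left there as a sketch \cite[Remark 3.2.2]{Dec}.

Here is the idea. Write $G$ for the functor in (2), and $H$ for $\FF_{\E/\A}$. An adjunction shows that (1) holds exactly when $G$ is fully faithful on objects of the form $X\boxtimes Y$. In that case $G$ is an embedding whose image is closed under subquotients, so its counit is a monomorphism. One component of this counit is the map $H\to H^*$ given by the pairing. Comparing lengths shows that this map is invertible, which gives (4) and forces $G$ to be essentially surjective. The equivalence of (2) and (3) is formal, and (4) implies (1) by a splitting argument.

\subsubsection*{Relative Invertibility and Full Dualizability}

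We also derive the two higher categorical results of \cite{Dec}. Let $\Mor(\PR_{\E})$ be the Morita 4-category of $\E$-enriched braided pre-tensor categories.

\begin{maincorollary}\label{cor:inv}
An $\E$-enriched finite braided tensor category is invertible in $\Mor(\PR_{\E})$ exactly when it is $\E$-non-degenerate.
\end{maincorollary}

\begin{maintheorem}\label{thm:fd}
Let $\A$ be a finite braided tensor category over an algebraically closed field. If $\Z_{(2)}(\A)$ is separable, then $\A$ is fully dualizable in $\Mor(\PR)$.
\end{maintheorem}

\subsubsection*{Relation to Earlier Proofs}

The proof of Theorem \ref{thm:main} in \cite{Dec} first shows that $\A\boxtimes_{\E}\A^{\mop}$ is rigid, using the theorem that simple algebras are exact \cite{CSZ}. It then reconstructs a Hopf algebra structure on $\FF_{\E/\A}$ and establishes an exact sequence $\FF_{\E}\to\FF_{\A}\to\FF_{\E/\A}$. Conditions (1) and (2) are compared through Shimizu's Frobenius-Perron dimension formulas. Conditions (2) and (3) are each compared with (4) by descending the corresponding results for $\E=\mathrm{Vec}$, and two further arguments show that $F$ is full. The implication from (1) to (2) is also a special case of a recent theorem of Shimizu and Yadav \cite[Section 4.3]{SY}, whose proof uses the dimension formulas and the double centralizer theorem.

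None of these ingredients is needed below. In particular, we neither use nor reprove the exact sequence of Hopf algebras, and the theorems of \cite{Shi19, BJSS} quoted above come out as the case $\E=\mathrm{Vec}$.

Several ideas are borrowed. That the two copies of $\A$ in $\Z(\A)$ meet in $\Z_{(2)}(\A)$ goes back to M\"uger \cite{Mug}, and is central to \cite{Shi19}. Lemma \ref{lem:image} adapts standard arguments on images of tensor functors \cite[Chapter 6]{EGNO} to a source that is not known to be rigid. Lemma \ref{lem:universal} describes $H^*$ as a relative end, of the kind studied in \cite{Mom}. The transposition in Section \ref{sub:transpose} is related to a step in the proof of \cite[Proposition 4.2.1]{Dec}, which concerns Drinfeld centers. In Section \ref{sec:app}, the deduction of Corollary \ref{cor:inv} and the factorization of the evaluation 1-morphism follow \cite{Dec}. There we replace the explicit analysis of adjoints by a base change.

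\section{Preliminaries}\label{sec:prelim}

\subsection{Finite Tensor Categories}

A $\Bbbk$-linear category is \emph{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional algebra. A \emph{finite tensor category} is a finite category with a rigid bilinear monoidal structure. Tensor functors are linear, monoidal and right exact. Between finite tensor categories they are exact, since they commute with duals. We write $\ev_X:X^*\otimes X\to\one$ for evaluation, and suppress associators.

We use the following standard facts, whose proofs do not depend on the field.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} In a finite tensor category, $\otimes$ is exact, the product of a projective object with any object is projective, and projective objects are injective \cite[Propositions 4.2.1, 4.2.12 and 6.1.3]{EGNO}.
\item\label{P2} A right (left) exact functor between finite categories has a right (left) adjoint. If it is a module functor over a finite tensor category, then this is an adjunction of module functors \cite[Sections 1 and 2]{DSPS}.
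\item\label{P3} A full subcategory of a finite category that is closed under direct sums and subquotients is finite. Indeed, it is the category of modules over a quotient algebra.
\end{enumerate}

\begin{Lemma}\label{lem:image}
Let $\cC$ be a finite monoidal category whose product is right exact in each variable, $\D$ a finite tensor category, and $G:\cC\to\D$ a right exact monoidal functor. Let $\cC_0\subseteq\cC$ be a rigid full monoidal subcategory that contains a projective generator $P$ of $\cC$ and is closed under direct sums and summands. Assume that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is fully faithful on $\cC_0$;
\item a morphism $f:W\to\one$ of $\cC_0$ is an epimorphism in $\cC$ whenever $G(f)$ is an epimorphism.
\end{enumerate}
Then $G$ is fully faithful, and its essential image is closed under subquotients.
\end{Lemma}
\begin{proof}
Let $\I\subseteq\D$ consist of the subquotients of objects of $G(\cC_0)$. It is a finite tensor category by \ref{P1} and \ref{P3}, and it contains $G(\cC)$ by right exactness. A projective object of $\I$ is also injective in $\I$, so it is a summand of any object of $\I$ of which it is a subquotient. By (a), every projective object of $\I$ therefore has the form $G(W)$ with $W$ in $\cC_0$. In particular it is a quotient of a sum of copies of $G(P)$, so $G(P)$ generates $\I$.

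Choose an epimorphism $G(W)\to\one$ with $W$ in $\cC_0$ and $G(W)$ projective in $\I$. By (a) and (b), it comes from an epimorphism $W\to\one$. The induced epimorphism $W\otimes P\to P$ splits. Hence $G(P)$ is a summand of $G(W)\otimes G(P)$, which is projective in $\I$.

Thus the right exact functor $G:\cC\to\I$ sends a projective generator to a projective generator, and is bijective on its endomorphisms. It is therefore an equivalence.
\end{proof}

\noindent Taking $\cC_0=\cC$, we recover the fact that a fully faithful tensor functor between finite tensor categories has essential image closed under subquotients.

\subsection{Relative Tensor Products}\label{sub:relative}

From now on $\A$ is an $\E$-enriched finite braided tensor category with braiding $\beta$. We write $X\otimes E$ for $X\otimes F(E)$, and set
$$\B:=\A^{\rev}\boxtimes_{\E}\A.$$
This is a finite category \cite[Theorem 3.3]{DSPS}. Right exact functors out of $\B$, and natural transformations between them, correspond to $\E$-balanced bifunctors that are right exact in each variable, and balanced natural transformations.

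If $P$ is a projective generator of $\A$, then $P\boxtimes P$ is one of $\B$. To see this, recall from the same theorem that the two factors are categories of modules over algebras in $\E$, and $\B$ is the corresponding category of bimodules. The product $\boxtimes$ sends the free modules on a projective generator $Q$ of $\E$ to the free bimodule on the projective generator $Q\otimes Q$.

The monoidal product of $\B$ is computed factorwise and is right exact. We call the objects $X\boxtimes Y$ \emph{pure}. They have duals, which are again pure. We do not assume that other objects of $\B$ have duals.

In Sections \ref{sub:transpose} and \ref{sec:app}, we replace finite categories by their ind-completions and work in the 2-category $\PR$ of locally presentable linear categories and cocontinuous functors. A \emph{pre-tensor category} is an algebra in $\PR$ with enough compact projective objects, all of which have duals. We use the following part of \cite[Theorems 1.8 and 1.9]{BJS}.
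\begin{enumerate}[label=(P\arabic*),start=4]
\item\label{P4} Central pre-tensor categories are closed under relative tensor products over braided pre-tensor categories. A left or right module $\mathcal{M}$ with enough compact projectives over a pre-tensor category $\cC$ is dualizable. Its dual $\mathcal{M}^{\vee}=\Fun_{\cC}(\mathcal{M},\cC)$ has enough compact projectives, and $\mathcal{M}\to\mathcal{M}^{\vee\vee}$ is an equivalence.
\end{enumerate}

\subsection{Centers and the Canonical Functors}\label{sub:centers}

An object $X$ of $\A$ is \emph{transparent} if $\beta_{V,X}\circ\beta_{X,V}=\mathrm{id}$ for all $V$. The transparent objects form $\Z_{(2)}(\A)$, which is closed under subquotients.

We write $\gamma_{Z,V}:Z\otimes V\to V\otimes Z$ for the half-braiding of an object $Z$ of the Drinfeld center $\Z(\A)$. The \emph{relative center} $\Z(\A,\E)$ is the full tensor subcategory on those $Z$ with $\gamma_{Z,E}=\beta_{Z,E}$ for all $E$ in $\E$. Every $X$ in $\A$ has two lifts $X_+$ and $X_-$ to $\Z(\A,\E)$, with half-braidings $\beta_{X,V}$ and $\beta_{V,X}^{-1}$. After exchanging the two factors, the functor in condition (2) is the monoidal functor
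$$G:\B\to\Z(\A,\E),\qquad X\boxtimes Y\mapsto X_-\otimes Y_+.$$
Forgetting half-braidings gives the monoidal functor $T:\B\to\A$ with $T(X\boxtimes Y)=X\otimes Y$.

The \emph{relative Harish-Chandra category} is $\HC_{\E}(\A)=\A\boxtimes_{\B}\A^{\mop}$, where $\B$ acts through $G$. The functor in condition (3) is
$$K:\HC_{\E}(\A)\to\End_{\E}(\A),\qquad U\boxtimes V\mapsto U\otimes(-)\otimes V.$$
Its balancing $U\otimes T(W)\otimes X\otimes V\cong U\otimes X\otimes T(W)\otimes V$ is given by $\gamma_{G(W),X}$.

Finally, we recall the right adjoint of the forgetful functor $\Z(\A)\to\A$ \cite{DS}, \cite[Section 3]{Shi17}. The end $I=\int_X X\otimes X^*$ is the object of $\A$ such that morphisms $V\to I$ classify natural transformations $V\otimes(-)\to(-)$.
\begin{enumerate}[label=(P\arabic*),start=5]
\item\label{P5} The center $\Z(\A)$ is a finite tensor category, and $I$ lifts to an object of it. There is a natural bijection $\Hom_{\A}(Z,\one)\cong\Hom_{\Z(\A)}(Z,I)$, written $f\mapsto\tilde f$, where $\tilde f$ classifies the transformation $(X\otimes f)\circ\gamma_{Z,X}:Z\otimes X\to X$.
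\end{enumerate}

\section{The Relative Pairing}\label{sec:pairing}

No hypothesis on $F$ is needed in this section.

\subsection{A Universal Property}

Let $R=T^R(\one)$ be the value at $\one$ of the right adjoint of $T$. As in \cite{Dec}, we define
$$H=\FF_{\E/\A}:=T(R),$$
and write $\epsilon:H\to\one$ for the counit. For $A$ in $\A$, let $j_A:A^*\boxtimes A\to R$ be adjoint to $\ev_A$, and set $\iota_A=T(j_A):A^*\otimes A\to H$. These maps induce the canonical morphism $\pi:\FF_{\A}\to H$ from the coend $\FF_{\A}=\int^A A^*\otimes A$.

We call a natural transformation $\theta_X:V\otimes X\to V'\otimes X$ \emph{$\E$-linear} if $\theta_{X\otimes E}=\theta_X\otimes E$ for all $X$ in $\A$ and $E$ in $\E$.

\begin{Lemma}\label{lem:universal}
Morphisms $g:V\otimes H\to\one$ correspond bijectively to $\E$-linear transformations $\theta_X:V\otimes X\to X$, by the rule
\begin{equation}\label{eq:universal}
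g\circ(V\otimes\iota_A)=\ev_A\circ(\theta_{A^*}\otimes A).
\end{equation}
\end{Lemma}
\begin{proof}
The object $R$ represents $\Hom(T(-),\one)$. By the Yoneda lemma, $g$ amounts to a natural transformation
$$\Hom(T(-),\one)\to\Hom(V\otimes T(-),\one),$$
which sends $\ev_A$ to $g\circ(V\otimes\iota_A)$. Both sides are right exact functors $\B\to\mathrm{Vec}^{\mathrm{op}}$. So $g$ amounts to an $\E$-balanced natural family of maps
$$\Hom(X\otimes A,\one)\to\Hom(V\otimes X\otimes A,\one).$$
Since $\Hom(X\otimes A,\one)=\Hom(X,A^*)$, the Yoneda lemma shows that a natural family has the form $h\mapsto h\circ(\theta_X\otimes A)$ for a unique natural transformation $\theta$. It is balanced exactly when $\theta_{X\otimes E}=\theta_X\otimes E$.
\end{proof}

Thus $H^*$ is the subobject of $I=\FF_{\A}^*$ that classifies $\E$-linear transformations. The inclusion is $\pi^*$, so $\pi$ is an epimorphism.

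\subsection{The Pairing as a Counit}

\begin{Lemma}\label{lem:lands}
For $Z$ in $\Z(\A,\E)$ and $f:Z\to\one$ in $\A$, the morphism $\tilde f:Z\to I$ factors through $H^*$.
\end{Lemma}
\begin{proof}
We have $\gamma_{Z,X\otimes E}=(X\otimes\beta_{Z,E})\circ(\gamma_{Z,X}\otimes E)$ and $(E\otimes f)\circ\beta_{Z,E}=f\otimes E$. Hence the transformation in \ref{P5} is $\E$-linear.
\end{proof}

Apply this to $Z=G(R)$, whose underlying object is $H$, and to $f=\epsilon$. We find that $\tilde\epsilon:G(R)\to I$ is given by a morphism
$$w:H\to H^*\subseteq I.$$
We define $\omega_{\E/\A}=\ev_H\circ(w\otimes H)$. This pairing is non-degenerate exactly when $w$ is invertible.

Let us check that this is the pairing of \cite{Dec}. The composite $\tilde\epsilon\circ G(j_A)$ corresponds under \ref{P5} to $\ev_A:A^*_-\otimes A_+\to\one$. Therefore $w\circ\iota_A$ classifies the transformation
\begin{equation}\label{eq:monodromy}
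(X\otimes\ev_A)\circ(\beta_{X,A^*}^{-1}\otimes A)\circ(A^*\otimes\beta_{A,X})=(\ev_A\otimes X)\circ(A^*\otimes\beta_{X,A}\beta_{A,X}),
\end{equation}
where the equality follows from $(\ev_A\otimes X)\circ\beta_{X,A^*\otimes A}=X\otimes\ev_A$. Taking $X=B^*$ and using \eqref{eq:universal}, we get
$$\omega_{\E/\A}\circ(\iota_A\otimes\iota_B)=(\ev_A\otimes\ev_B)\circ(A^*\otimes\beta_{B^*,A}\beta_{A,B^*}\otimes B).$$
The right side is the formula that defines $\omega_{\A}$. So $\omega_{\A}$ descends along the epimorphism $\pi$, and $\omega_{\E/\A}$ is the descended pairing.

\section{Relative Non-Degeneracy}\label{sec:main}

We now prove Theorem \ref{thm:main}. The four subsections establish, in order, that (2) implies (1), that (1) implies (2) and (4), that (4) implies (1), and that (2) is equivalent to (3).

\subsection{Morphisms between Pure Objects}

Let $F^L$ be the left adjoint of $F:\E\to\A$. Put $L=FF^L$, and let $q_X:X\to LX$ be the unit. By \ref{P2}, this is an adjunction of right exact $\E$-module functors, so we may apply $(-)\boxtimes_{\E}\A$ to it. We obtain a bijection
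\begin{equation}\label{eq:adjunction}
\Hom_{\A}(LX\otimes Y,Y')\cong\Hom_{\B}(X\boxtimes Y,\one\boxtimes Y'),
\end{equation}
which sends $g$ to the composite
\begin{equation}\label{eq:composite}
X\boxtimes Y\xrightarrow{q_X\boxtimes Y}LX\boxtimes Y\cong\one\boxtimes(LX\otimes Y)\xrightarrow{\one\boxtimes g}\one\boxtimes Y'.
\end{equation}
The image of this composite under $T$ is $g\circ(q_X\otimes Y)$.

\begin{Proposition}\label{prop:pure}
Assume that $F$ is faithful. Then $G$ is fully faithful on pure objects if and only if \textup{(1)} holds. In particular, \textup{(2)} implies \textup{(1)}.
\end{Proposition}
\begin{proof}
Since $G$ is monoidal, it is compatible with the duality isomorphism
$$\Hom_{\B}(X\boxtimes Y,X'\boxtimes Y')\cong\Hom_{\B}\big((X'^*\otimes X)\boxtimes\one,\one\boxtimes(Y'\otimes Y^*)\big).$$
It therefore suffices to consider morphisms $X\boxtimes\one\to\one\boxtimes Y$. By \eqref{eq:adjunction}, the effect of $G$ on these is the map
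\begin{equation}\label{eq:Gpure}
\Hom_{\A}(LX,Y)\to\Hom_{\Z(\A)}(X_-,Y_+),\qquad g\mapsto g\circ q_X.
\end{equation}
A morphism $f:X\to Y$ is a morphism $X_-\to Y_+$ exactly when $\beta_{V,Y}\beta_{Y,V}\circ(f\otimes V)=f\otimes V$ for all $V$. As $\otimes$ is exact, this says that the image of $f$ is transparent.

If (1) holds, then $q_X$ is the projection onto the largest transparent quotient of $X$, so \eqref{eq:Gpure} is bijective.

Conversely, suppose that \eqref{eq:Gpure} is always bijective. For transparent $X$ and $Y$ its target is $\Hom_{\A}(X,Y)$. By the Yoneda lemma in $\Z_{(2)}(\A)$, the map $q_X$ is invertible for transparent $X$. So the adjunction between $\Z_{(2)}(\A)$ and $\E$ has invertible unit. Its right adjoint $F$ is exact and faithful, hence conservative, so the counit is invertible too.
\end{proof}

\subsection{From Non-Degeneracy to Factorizability}

\begin{Proposition}\label{prop:length}
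Condition \textup{(1)} implies \textup{(2)} and \textup{(4)}.
\end{Proposition}
\begin{proof}
We first apply Lemma \ref{lem:image} to $G:\B\to\Z(\A)$ and the subcategory of summands of pure objects. This subcategory is closed under sums, because a sum of pure objects is a summand of a pure object. Hypothesis (a) is Proposition \ref{prop:pure}.

For (b), it suffices to consider a morphism $f:X\boxtimes Y\to\one$, which has the form \eqref{eq:composite} with $Y'=\one$. If $G(f)$ is an epimorphism, then so is $g\circ(q_X\otimes Y)$, and hence so is $g$. By (1), $q_X$ is also an epimorphism. Since $\boxtimes$ is right exact, $f$ is an epimorphism. We conclude that $G$ is fully faithful, with essential image closed under subquotients.

In particular, the inclusion of the kernel of $\tilde\epsilon:G(R)\to I$ has the form $G(n)$ for some $n:W\to R$. By \ref{P5}, we have $\epsilon\circ T(n)=0$. This is the morphism adjoint to $n$, so $n=0$. Thus $w:H\to H^*$ is a monomorphism. Duality is an anti-equivalence, so $H$ and $H^*$ have the same length. Hence $w$ is invertible, which proves (4).

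Now let $Z$ be in $\Z(\A,\E)$, with underlying object $V$. Apply Lemma \ref{lem:lands} to $\ev_V:V^*_+\otimes Z\to\one$. The corresponding morphism to $I$ factors through $H^*$, which we have just identified with the image of the monomorphism $\tilde\epsilon$. So there is a morphism $h:V^*_+\otimes Z\to G(R)$ in $\Z(\A)$ with $\epsilon\circ h=\ev_V$. Its mate
$$Z\to V_+\otimes G(R)\cong G\big((\one\boxtimes V)\otimes R\big)$$
is a monomorphism, since $V\otimes\epsilon$ is a left inverse in $\A$. Therefore $Z$ lies in the essential image of $G$, which proves (2).
\end{proof}

\subsection{From the Pairing to Non-Degeneracy}

\begin{Proposition}\label{prop:converse}
Condition \textup{(4)} implies \textup{(1)}.
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:image}, we may view $\E$ as a full subcategory of $\A$ closed under subquotients. Then $q_Y:Y\to LY$ is the largest quotient of $Y$ lying in $\E$. We must show that every transparent object $X$ lies in $\E$.

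For transparent $A$, formula \eqref{eq:monodromy} gives $w\circ\iota_A=w\circ\iota_{\one}\circ\ev_A$. As $w$ is invertible, we get $\iota_A=\iota_{\one}\circ\ev_A$. Take $A$ with $A^*=X$. Then \eqref{eq:universal} shows that every $\E$-linear transformation $\theta:V\otimes(-)\to(-)$ satisfies
\begin{equation}\label{eq:constant}
\theta_X=\theta_{\one}\otimes X.
\end{equation}
Dualizing $V'$, we see that the same holds for $\E$-linear transformations $V\otimes(-)\to V'\otimes(-)$. We apply this to an idempotent whose kernel records $L$.

Choose an epimorphism $P\to\one$ in $\A$ with $P$ projective. Tensoring with $P$ splits every short exact sequence by \ref{P1}, so the right $\E$-module functor $\Lambda=F^L(P\otimes -):\A\to\E$ is exact. By \ref{P2}, it has a left adjoint $\Lambda^L$ as a module functor. For every right $\E$-module functor $\Phi:\A\to\A$, we obtain bijections
$$\Nat_{\E}\big(P\otimes F\Lambda(-),\Phi\big)\cong\Nat_{\E}\big(P\otimes F(-),\Phi\Lambda^L\big)\cong\Hom_{\A}\big(P,\Phi\Lambda^L(\one)\big),$$
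natural in $\Phi$, where $\Nat_{\E}$ denotes transformations of module functors. As $P$ is projective, it follows that the objectwise epimorphism
$$\kappa_Y=P\otimes q_{P\otimes Y}:P\otimes P\otimes Y\to P\otimes F\Lambda(Y)$$
has a section $s$ that is a transformation of module functors.

The transformation $\theta=s\circ\kappa$ is $\E$-linear and has the same kernel as $\kappa$. Taking kernels in \eqref{eq:constant} gives
$$P\otimes\ker(q_{P\otimes X})=P\otimes\ker(q_P)\otimes X$$
as subobjects of $P\otimes P\otimes X$. The functor $P\otimes(-)$ is exact and faithful, so $\ker(q_{P\otimes X})=\ker(q_P)\otimes X$. Hence $LP\otimes X\cong L(P\otimes X)$ lies in $\E$. Finally, the epimorphism $P\to\one$ factors through $LP$. So $X$ is a quotient of $LP\otimes X$, and lies in $\E$.
\end{proof}

\subsection{Cofactorizability by Transposition}\label{sub:transpose}

View $\A$ as a left $\B$-module through $T$. A $\B$-module endofunctor $\Phi$ of $\A$ has structure isomorphisms $s^{+}_{A,V}$ and $s^-_{A,V}$ from $A\otimes\Phi(V)$ to $\Phi(A\otimes V)$, for the actions of $\one\boxtimes A$ and $A\boxtimes\one$ respectively. We need an explicit form of a known description of the relative center; compare \cite[Lemma 2.6.2]{Dec}.

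\begin{Lemma}\label{lem:center}
There is an equivalence $\End_{\B}(\A)\simeq\Z(\A,\E)$ that sends $\Phi$ to $Z=\Phi(\one)$ with the half-braiding $\gamma_{Z,A}=(s^+_{A,\one})^{-1}\circ s^-_{A,\one}\circ\beta_{Z,A}$.
\end{Lemma}
\begin{proof}
The maps $\beta_{V,A}$ turn the action of $A\boxtimes\one$ into right multiplication by $A$. By the hexagon axioms, they identify the $\A^{\rev}\boxtimes\A$-module $\A$ with the regular bimodule. Our formula is then the usual equivalence from bimodule endofunctors to $\Z(\A)$, with inverse $Z\mapsto(-)\otimes Z$ \cite[Proposition 7.13.8]{EGNO}.

By the universal property of $\B$, the module structure of $\Phi$ descends to $\B$ exactly when $s^+_{E,V}=s^-_{E,V}$ for all $E$ in $\E$ and $V$ in $\A$. For $\Phi=(-)\otimes Z$, this reads $V\otimes\gamma_{Z,E}=V\otimes\beta_{Z,E}$.
\end{proof}

\begin{Proposition}\label{prop:transpose}
Conditions \textup{(2)} and \textup{(3)} are equivalent.
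\end{Proposition}
\begin{proof}
Let $\A$ act on $\mathcal{H}=\HC_{\E}(\A)$ by left multiplication on the first factor, and on $\B$ by right multiplication on the second factor. Consider the $\A$-bimodule functor
$$\mathcal{H}\boxtimes\B\to\A,\qquad M\boxtimes(X\boxtimes Y)\mapsto K(M)(X)\otimes Y.$$
It induces functors $\mathcal{H}\to\B^{\vee}$ and $\B\to\mathcal{H}^{\vee}$, where duals are taken over $\A$. By \ref{P4}, both modules agree with their double duals, so each of these functors is the dual of the other. Thus one is an equivalence if and only if the other is. It remains to identify them with $K$ and $G$.

Restriction along $X\mapsto X\boxtimes\one$ gives $\B^{\vee}\simeq\End_{\E}(\A)$. Under this equivalence the first functor is $K$, by construction.

Restriction along $V\mapsto\one\boxtimes V$ gives $\mathcal{H}^{\vee}\simeq\End_{\B}(\A)$. Under this equivalence the second functor sends $X\boxtimes Y$ to $\Phi=X\otimes(-)\otimes Y$. The module structure of $\Phi$ comes from the balancing of $K$, so
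$$s^+_{A,\one}=\beta_{A,X}\otimes Y,\qquad s^-_{A,\one}=\beta_{X,A}^{-1}\otimes Y.$$
Lemma \ref{lem:center} takes $\Phi$ to $X\otimes Y$ with the half-braiding
$$(\beta_{A,X}^{-1}\beta_{X,A}^{-1}\otimes Y)\circ\beta_{X\otimes Y,A}=(\beta_{A,X}^{-1}\otimes Y)\circ(X\otimes\beta_{Y,A}).$$
This is $X_-\otimes Y_+$. The identification is natural in $X$ and $Y$. It respects the $\E$-balancings, since both are given on underlying objects by the associator $(X\otimes E)\otimes Y\cong X\otimes(E\otimes Y)$. So the second functor is $G$.
\end{proof}

Propositions \ref{prop:pure}, \ref{prop:length}, \ref{prop:converse} and \ref{prop:transpose} together prove Theorem \ref{thm:main}.

\section{Applications}\label{sec:app}

Let $\PR_{\E}$ be the symmetric monoidal 2-category of $\E$-modules in $\PR$. Inside the Morita 4-category of $E_2$-algebras in $\PR_{\E}$, the subcategory $\Mor(\PR_{\E})$ is defined by requiring objects and 1-morphisms to be pre-tensor categories, and 2-morphisms to have enough compact projectives. A 1-morphism $\X\nrightarrow\Y$ is thus a pre-tensor category $\cC$ with a braided tensor functor $\X\boxtimes_{\E}\Y^{\rev}\to\Z(\cC)$.

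We recall the duality data from \cite{GS} and \cite[Section 2.2]{BJSS}. The dual of $\X$ is $\X^{\rev}$, and the evaluation and coevaluation are both given by $\X$. Both adjoints of a 1-morphism $\cC$ have underlying monoidal category $\cC^{\mop}$, and their units and counits have underlying category $\cC$.

\subsection{Relative Invertibility}

We use the general criterion of \cite[Theorems 1.2 and 1.4]{BJSS}. Let $\mathcal{S}$ be a closed symmetric monoidal 2-category with geometric realizations. An $E_2$-algebra $\A$ in $\mathcal{S}$ is Morita invertible if and only if it is dualizable as a module over each of $\one_{\mathcal{S}}$, $\A\boxtimes\A^{\mop}$ and $\HC(\A)$, and the canonical maps
$$\one_{\mathcal{S}}\to\End_{\HC(\A)}(\A),\quad \A\boxtimes\A^{\rev}\to\End_{\A\boxtimes\A^{\mop}}(\A),\quad \HC(\A)\to\End(\A)$$
are equivalences. All of these constructions are performed in $\mathcal{S}$.

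\begin{proof}[Proof of Corollary \ref{cor:inv}]
Take $\mathcal{S}=\PR_{\E}$. By \ref{P4}, the three dualizability conditions hold, and all the duality data lie in $\Mor(\PR_{\E})$. The third map is $K$, and the second is $G$ by Lemma \ref{lem:center}.

An $\HC_{\E}(\A)$-module endofunctor of $\A$ is a bimodule endofunctor $(-)\otimes Z$ that is compatible with the balancing of $K$. This means that $Z$ has trivial double braiding in $\Z(\A)$ with every $A_+$ and every $A_-$. These two conditions read $\gamma_{Z,A}=\beta_{A,Z}^{-1}$ and $\gamma_{Z,A}=\beta_{Z,A}$. Hence $\End_{\HC_{\E}(\A)}(\A)\simeq\Z_{(2)}(\A)$, and the first map is $F$.

So $\A$ is invertible exactly when (1), (2) and (3) all hold. If (1) holds, then $F$ is faithful, and Theorem \ref{thm:main} supplies the other two.
\end{proof}

\subsection{Full Dualizability}

Let $\Bbbk$ be algebraically closed. A finite tensor category is \emph{separable} if both it and its Drinfeld center are semisimple.

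We say that a morphism of a 4-category \emph{has all adjoints} if it lies in the largest subcategory in which all 1-, 2- and 3-morphisms have left and right adjoints. Such morphisms include the equivalences, are closed under composition, and are preserved by functors. An object is fully dualizable if it has a dual for which the evaluation and coevaluation have all adjoints; see \cite[Section 2.3]{Lur}. We need two further results.
\begin{enumerate}[label=(P\arabic*),start=6]
\item\label{P6} Separable braided tensor categories, separable central tensor categories, finite semisimple centered bimodules and compact preserving functors form a fully dualizable symmetric monoidal sub-4-category of $\Mor(\PR)$ \cite[Theorem 1.10 and the sentence following it]{BJS}.
\item\label{P7} Forgetting the enrichment defines a functor of 4-categories $\Mor(\PR_{\E})\to\Mor(\PR)$ \cite[Lemma 2.22]{Kin}.
\end{enumerate}
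The first of these extends to the enriched setting, as observed in \cite{Dec}.

\begin{Lemma}\label{lem:separable}
Let $\cF$ be a separable symmetric tensor category. A 1-morphism $\cC:\X\nrightarrow\Y$ of $\Mor(\PR_{\cF})$ has all adjoints if $\X$, $\Y$ and $\cC$ are separable.
\end{Lemma}
\begin{proof}
The adjoints of $\cC$ satisfy the same hypothesis, so it suffices to treat their units and counits. These lie in the 3-category of endomorphisms of $\X$ or of $\Y$. The endomorphisms of $\X$ form the 3-category of $\X\boxtimes_{\cF}\X^{\rev}$-central pre-tensor categories, which is the 3-category of morphisms $\X\boxtimes_{\cF}\X^{\rev}\nrightarrow\mathrm{Vec}$ in $\Mor(\PR)$. The same holds for $\Y$.

The subcategory in \ref{P6} is closed under composition, so all the relative tensor products that occur are separable. The units and counits have the finite semisimple underlying category $\cC$. They therefore lie in that subcategory, and have all adjoints.
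\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Put $\E=\Z_{(2)}(\A)$ and $\A^{\mathrm{e}}=\A^{\rev}\boxtimes\A$. Since $\B\boxtimes_{\B}\A\boxtimes_{\E}\E\simeq\A$, the evaluation of $\A$ is the composite of the three 1-morphisms
$$\B:\A^{\mathrm{e}}\nrightarrow\B,\qquad \A:\B\nrightarrow\E,\qquad \E:\E\nrightarrow\mathrm{Vec}.$$
The third has all adjoints by \ref{P6}. The second is the image under \ref{P7} of the evaluation of $\A$ in $\Mor(\PR_{\E})$, which is an equivalence by Corollary \ref{cor:inv}.

For the first, put $\cF=\E\boxtimes\E$. The product functor $\cF\to\E$ gives a 1-morphism $\E:\cF\nrightarrow\E$ of $\Mor(\PR_{\cF})$, which has all adjoints by Lemma \ref{lem:separable}. Now $\A^{\mathrm{e}}$ is an object of this monoidal 4-category, and $\A^{\mathrm{e}}\boxtimes_{\cF}\E\simeq\B$. Tensoring with $\A^{\mathrm{e}}$ and then forgetting the enrichment is a functor that sends $\E:\cF\nrightarrow\E$ to $\B:\A^{\mathrm{e}}\nrightarrow\B$. So the latter has all adjoints.

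Thus the evaluation has all adjoints. The coevaluation is the composite of the same three categories, viewed as 1-morphisms in the opposite direction, and the same three arguments apply.
\end{proof}

\end{document}
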